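\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\orb}{\chi_{\mathrm{orb}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting Hilbert modular forms of given type]{A short proof of Weinstein's formula for Hilbert modular forms of given inertial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
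Weinstein found an asymptotic formula for the number of Hilbert cusp forms with given weights and a given inertial type at each finite place. We give a shorter proof, with the same error term. The local estimates come from orthogonality of characters and a rounding argument, without using the construction of supercuspidal types. The global argument is a single Euler characteristic computation on $\GL(2)$, the same for every totally real field.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

Fix a totally real field $K$ of degree $n$, with ring of integers $\OO$ and class number $h$. The problem treated here is to count the cuspidal automorphic representations of $\GL(2,\A_K)$ having a given discrete series component at each real place and given ramification at each finite place. In Galois terms, one fixes the weights of a Hilbert eigenform, along with the action of inertia and the monodromy in each of its local Weil--Deligne representations.

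Weinstein~\cite{W} solved this problem asymptotically, and deduced that, up to twist, only finitely many admissible sets of local data fail to occur. His proof has a local half and a global half. The local half bounds the characters of types, by running through their explicit constructions and applying Mackey's formula to each. The global half has three cases: a definite quaternion algebra for even $n$, Shimura curves for odd $n>1$, and equivariant parabolic cohomology of modular curves for $K=\Q$.

Character bounds which need no classification were found later by Fr\k{a}czyk~\cite{F}, in work on limit multiplicities; see also~\cite[Prop.~3.1]{Sz}. As in Weyl's proof of the character formula, he combines the Weyl integration formula with the integrality of multiplicities on a torus. For $\GL(2)$ and an element of unit discriminant, the bound stated in~\cite{Sz} is $8$. This is not enough for Weinstein's theorem: the local bounds get multiplied over the ramified places, and his error term requires the constant $2$. We use Fr\k{a}czyk's method, and add a rounding argument which reaches $2$ at almost all places. Orthogonality on such elements, over a large residue field, has also been used by Chan and Oi~\cite{CO} to characterize representations.

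We first recall the terms in which the theorem is stated, following~\cite{W}.

\subsection{Local Inertial Types}
Let $F$ be a $p$-adic field with residue field $\mathbf{F}_q$, and put $U_F=\GL(2,\OO_F)$. Each infinite-dimensional irreducible admissible representation $\pi$ of $\GL(2,F)$ contains a distinguished irreducible representation $\tau(\pi)$ of $U_F$, its {\em type}; see Section~\ref{def}. A type is {\em special} if it belongs to a twist of the Steinberg representation, and it then has dimension $q$. Put $d(\tau)=q-1$ for special $\tau$, and $d(\tau)=\dim\tau$ for the other types.

The types at a real place are the essentially discrete series representations $\mathcal{D}_{k,w}$ of weight $k\geq 2$ and central character $z\mapsto z^{-w}$, where $w\equiv k\pmod 2$. Each is its own type, and $d(\mathcal{D}_{k,w})=k-1$.

\subsection{Global Inertial Types}
A {\em global type} $\tau$ is a family of local types $\tau_v$, trivial at almost all places, whose central characters have trivial product on $\OO^*$. By the unit theorem, its real components $\mathcal{D}_{k_v,w}$ all have the same $w$. Write $\tau_f$ and $\tau_\infty$ for the tensor products over the finite and the real places. Thus $\tau_f$ is an irreducible representation of $U=\GL(2,\hat\OO)$. Let $d(\tau)=\prod_v d(\tau_v)$, and let $\nu(\tau)$ count the finite places with $\dim\tau_v>1$.

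\subsection{Main Theorem}
Write $S(\tau)$ for the set of cuspidal automorphic representations $\pi$ of $\GL(2,\A_K)$ such that $\pi_v$ has type $\tau_v$ for every $v$.

\begin{Theorem}[{\cite[Theorem 1.1]{W}}]\label{main}
For every global type $\tau$,
$$\#S(\tau)=2^{1-n}\abs{\zeta_K(-1)}\,h\,d(\tau)+O\bigl(2^{\nu(\tau)}\bigr).$$
\end{Theorem}

Here and below, implied constants depend on $K$ alone.

We compute in two ways the Euler characteristic of the level one Hilbert modular groups, with coefficients built from $\tau$. A triangulation gives the main term, and the Eichler--Shimura isomorphism gives the number of cusp forms. No quaternion algebras, Jacquet--Langlands transfer, or cases according to $n$ are needed. The use of a triangulation, which is classical~\cite[Ch.~IX]{Br}, appears for Fuchsian groups in~\cite[\S4]{W}. The estimate at the real places and the final inclusion--exclusion are taken from~\cite[\S3]{W}, and are proved again below.

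Beyond standard tools, we quote three results: Henniart's characterization of types, which is also used in~\cite{W}; the Siegel--Harder value of the Euler characteristic of $\SL(2,\OO)$; and the Eichler--Shimura--Harder isomorphism. Each is stated where it is needed.

\section{Types for $\GL(2)$}

Throughout, $B\subset\GL(2)$ is the upper triangular subgroup, $N$ is its unipotent radical, and $\Delta(g)=(\tr g)^2-4\det g$. A character $\chi$ of $\OO_F^*$ is regarded as a character of $U_F$ through the determinant.

\subsection{Definition of Types}\label{def}
Let $\St$ be the quotient by the constants of the permutation representation of $U_F$ on $\mathbf{P}^1(\mathbf{F}_q)$. The twist by $\chi$ of the Steinberg representation has type $\chi\otimes\St$. Suppose $\pi$ is the irreducible principal series attached to $\chi_1,\chi_2$, where $\chi_1/\chi_2$ has conductor $\mathfrak{p}^c$. If $c=0$, its type is $\chi_2$. If $c>0$, its type is $\chi_2\otimes\Ind_{\Gamma_0(\mathfrak{p}^c)}^{U_F}(\chi_1/\chi_2)$, the inducing character being evaluated on the upper left entry. The type of a supercuspidal $\pi$ is the unique irreducible representation of $U_F$ which occurs in $\pi$ and occurs only in unramified twists of $\pi$.

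Apart from the types $\chi$ and $\chi\otimes\St$, we use types only through the following characterization.

\begin{Theorem}[{Henniart~\cite[A.1.5]{He}}]\label{henniart}
Let $\pi,\pi'$ be infinite-dimensional irreducible admissible representations of $\GL(2,F)$.
\begin{enumerate}
\item If $\tau(\pi)\cong\tau(\pi')$, then the Weil group representations attached to $\pi$ and $\pi'$ have isomorphic restrictions to inertia.
\item The multiplicity of $\tau(\pi)$ in $\pi'$ is $1$ if $\tau(\pi)\cong\tau(\pi')$, or if $\tau(\pi)\cong\chi\otimes\St$ and $\tau(\pi')\cong\chi$ for some $\chi$. Otherwise it is $0$.
\end{enumerate}
\end{Theorem}

Put $b(\tau)=1$ if the type $\tau$ is one-dimensional or special, and $b(\tau)=2$ if not.

\begin{lemma}\label{unip}
Every type $\tau$ satisfies $\dim\tau^{N(\OO_F)}\leq b(\tau)$.
\end{lemma}

\begin{proof}
This is clear in dimension one. It holds for special types because $N(\OO_F)$ has two orbits on $\mathbf{P}^1(\mathbf{F}_q)$. For any other $\tau$, decompose $\tau^{N(\OO_F)}$ under the diagonal torus. By Frobenius reciprocity, the multiplicity of a character $(\chi_1,\chi_2)$ equals the multiplicity of $\tau$ in $\Ind_{B(\OO_F)}^{U_F}(\chi_1,\chi_2)$. Extending the $\chi_i$ generically to $F^*$ exhibits this induced representation as the restriction of an irreducible principal series. By Theorem~\ref{henniart}, the multiplicity is at most $1$, and is nonzero for at most one unordered pair $\{\chi_1,\chi_2\}$.
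\end{proof}

\subsection{Trace bounds for types}
The rounding argument concerns only abelian groups.

\begin{lemma}\label{round}
Let $T$ be a profinite abelian group of volume $1$, and let $T_0$ be an open subgroup of index $m$. Let $f=\sum a_\theta\theta$ be a finite integral combination of characters of $T$ with $\int_{T\smallsetminus T_0}\abs{f}^2\leq M$. Then $\abs{f}\leq 2M$ on $T\smallsetminus T_0$. If $M=2$ and $m>16$, then $\abs{f}\leq 2$ on $T\smallsetminus T_0$.
\end{lemma}

\begin{proof}
Sort the characters of $T$ into classes $C$ according to their restrictions to $T_0$. Each class has $m$ members, whose sum vanishes off $T_0$. We may therefore subtract one integer from all the coefficients in a class without changing $f$ off $T_0$. In this way we arrange that each $s_C=\sum_{\theta\in C}a_\theta$ satisfies $\abs{s_C}\leq m/2$.

Put $A=\sum a_\theta^2$. Since the $a_\theta$ are integers, $\sum\abs{a_\theta}\leq A$. Hence $\abs{f}\leq A$ and $\sum\abs{s_C}\leq A$. Parseval's identity on $T$ and on $T_0$ gives
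$$A=\int_{T\smallsetminus T_0}\abs{f}^2+\int_{T_0}\abs{f}^2\leq M+\frac1m\sum_C s_C^2\leq M+\min\Bigl(\frac A2,\frac{A^2}{m}\Bigr).$$
Thus $A\leq 2M$. If $M=2$ and $m>16$, then $A\leq 4$, and the same inequality gives $A\leq 2+16/m<3$. As $A$ is an integer, $A\leq 2$.
\end{proof}

\begin{lemma}\label{trace}
Let $\rho$ be any irreducible smooth representation of $U_F$, and let $g\in U_F$ have $\Delta(g)\neq0$. Then $\abs{\tr\rho(g)}\leq 4\abs{\Delta(g)}_F^{-1}$. If $\Delta(g)$ is a unit and $q\geq19$, then $\abs{\tr\rho(g)}\leq2$; if in addition $\rho$ is a type, then $\abs{\tr\rho(g)}\leq b(\rho)$.
\end{lemma}

\begin{proof}
Let $E=F[g]$ and $T=E^*\cap U_F$. Write $t\mapsto t',t''$ for the two $F$-algebra maps $E\to\overline F$. For $t\in T$ the eigenvalues $t',t''$ are units, so
$$\abs{\Delta(t)}_F=\abs{t'/t''-1}_F^2=\abs{D(t)}_F,$$
where $D(t)=(1-t'/t'')(1-t''/t')$ is the Weyl discriminant. Keeping only the torus $E^*$ in the Weyl integration formula~\cite{HC}, we have for $\varphi\geq0$
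$$\int_{\GL(2,F)}\varphi\;\geq\;\frac12\int_{E^*}\abs{D(t)}_F\int_{\GL(2,F)/E^*}\varphi(xtx^{-1})\,dx\,dt,$$
with $dx$ the quotient measure. Give $U_F$ and $T$ volume $1$, so that the image of $U_F$ in $\GL(2,F)/E^*$ also has volume $1$. Take $\varphi=\abs{\tr\rho}^2$, extended by zero. Its integral is $1$ because $\rho$ is irreducible. Therefore
$$\int_T\abs{\Delta(t)}_F\abs{\tr\rho(t)}^2\,dt\leq2.$$

By the ultrametric inequality,
$$T_0=\bigl\{t\in T:\abs{t'/t''-1}_F<\abs{g'/g''-1}_F\bigr\}$$
is an open subgroup of $T$. It does not contain $g$, and outside it $\abs{\Delta(t)}_F\geq\abs{\Delta(g)}_F$. Lemma~\ref{round}, with $f=\tr\rho\vert_T$ and $M=2\abs{\Delta(g)}_F^{-1}$, gives the first bound.

Now let $\Delta(g)$ be a unit. Then $M=2$, and $T_0$ is the kernel of the reduction of $t'/t''$. The matrix $a+g$ lies in $T$ for at least $q-2$ residue classes of $a\in\OO_F$. The corresponding ratios $(a+g')/(a+g'')$ have distinct reductions, because $g'$ and $g''$ do. So $[T:T_0]\geq q-2$, and Lemma~\ref{round} gives the bound $2$ for $q\geq19$. Finally, $g$ fixes zero or two points of $\mathbf{P}^1(\mathbf{F}_q)$, so $\tr\St(g)=\pm1$. The last assertion follows.
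\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Hilbert modular groups}
Let $G=\GL(2)$, let $\A_f$ be the finite adeles of $K$, and let $G(K)^+$ consist of the matrices of totally positive determinant. Choose finite ideles $a_1,\dots,a_{h^+}$ representing the narrow class group, and put $g_j=\mathrm{diag}(a_j,1)$. Strong approximation gives $G(\A_f)=\coprod_jG(K)^+g_jU$. Set
$$\tilde\Gamma_j=G(K)^+\cap g_jUg_j^{-1},\qquad\Gamma_j=\tilde\Gamma_j/\OO^*.$$
Let $X$ be the Borel--Serre partial compactification~\cite{BS} of a product of $n$ upper half planes. It is a contractible manifold with one contractible boundary component for each cusp $c\in\mathbf{P}^1(K)$. Each $\Gamma_j$ acts properly on $X$ with compact quotient. These objects are fixed once and for all.

Given a global type $\tau$, let
$$V=\bigotimes_{v\mid\infty}V_v,\qquad V_v=\Sym^{k_v-2}\C^2\otimes{\det}^{(2-k_v-w)/2}.$$
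This representation of $G(K\otimes\R)$ has the same central character as $\tau_\infty$. Let $\gamma\in\tilde\Gamma_j$ act on $\tau_f\otimes V$ by $\tau_f(g_j^{-1}\gamma g_j)\otimes V(\gamma)$. By the definition of a global type $\OO^*$ acts trivially, so the dual is a $\Gamma_j$-module, which we call $W_j$. We shall compute
$$e(\tau)=\sum_j\sum_i(-1)^i\dim H^i(\Gamma_j,W_j)$$
in two ways. The errors will be measured by $b(\tau)=\prod_{v\nmid\infty}b(\tau_v)$.

\subsection{The Euler characteristic}

\begin{prop}\label{geom}
We have $e(\tau)=2h\,\zeta_K(-1)\dim(\tau_f\otimes V)+O(b(\tau))$.
\end{prop}

\begin{proof}
Fix a $\Gamma_j$-invariant triangulation of $X$ in which the finite stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes it pointwise. (Apply~\cite{I} to the quotient of $X$ by a torsion-free normal subgroup of finite index, and subdivide.) The equivariant simplicial cochains compute $H^*(\Gamma_j,W_j)$. Its Euler characteristic is therefore
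\begin{equation}\label{cells}
\sum_\sigma(-1)^{\dim\sigma}\dim W_j^{\Gamma_\sigma}
=\sum_\sigma\frac{(-1)^{\dim\sigma}}{\#\Gamma_\sigma}\sum_{\gamma\in\Gamma_\sigma}\tr(\gamma\mid\tau_f\otimes V),
\end{equation}
where $\sigma$ runs over representatives for the finitely many orbits.

The terms with $\gamma=1$ add up to $\orb(\Gamma_j)\dim(\tau_f\otimes V)$, where $\orb$ is the orbifold Euler characteristic. The theorem of Siegel and Harder~\cite{H1} says that
$$\orb(\SL(2,\OO)/{\pm1})=2\zeta_K(-1).$$
The group $\Gamma_j^1=(\tilde\Gamma_j\cap\SL(2,K))/{\pm1}$ has the same $\orb$. This follows from strong approximation and multiplicativity in the index, since conjugation by $g_j$ preserves Haar measure on $\SL(2,\A_f)$. The determinant identifies $\Gamma_j/\Gamma_j^1$ with the totally positive units modulo squares of units, a group of order $h^+/h$. Hence $\sum_j\orb(\Gamma_j)=2h\,\zeta_K(-1)$.

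The other terms of~\eqref{cells} involve a finite list of elements independent of $\tau$. Lift one of them to $\gamma\in\tilde\Gamma_j$. It is not scalar but has a scalar power, so its eigenvalues are distinct and their ratio is a root of unity. Only finitely many places divide $\Delta(\gamma)$ or have $q_v<19$. Using the first bound of Lemma~\ref{trace} at those places and the last bound at the others, we get
$$\tr\tau_f(g_j^{-1}\gamma g_j)=O(b(\tau)).$$
At a real place $v$, let $\xi_v\neq1$ be the ratio of the eigenvalues. Then
$$\abs{\tr V_v(\gamma)}=\abs{\det\gamma}_v^{-w/2}\,\frac{\abs{1-\xi_v^{k_v-1}}}{\abs{1-\xi_v}}\leq\frac{2\abs{\det\gamma}_v^{-w/2}}{\abs{1-\xi_v}}.$$
As $\det\gamma$ is a unit, the product over the real places is $O(1)$.
\end{proof}

\subsection{Cohomology and cusp forms}
Let $\Pi$ be the set of cuspidal automorphic representations with $\pi_\infty\cong\tau_\infty$, and put
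$$\mu(\tau)=\sum_{\pi\in\Pi}\dim\Hom_U(\tau_f,\pi_f).$$
For a sufficiently small open normal subgroup $U'$ of $U$ contained in $\ker\tau_f$, the dual $V^\vee$ defines a local system on the compactified Hilbert modular variety
$$Y=G(K)^+\backslash\bigl(X\times G(\A_f)/U'\bigr)=\coprod_j\tilde\Gamma_j\backslash(X\times U/U').$$
The group $U$ acts on its cohomology by right translation. Let $H^*_!$ be the kernel of the restriction $H^*(Y,V^\vee)\to H^*(\partial Y,V^\vee)$. We need the Eichler--Shimura isomorphism in the following form.

\begin{Theorem}[{Harder~\cite[\S\S3.1--3.2]{H2}}]\label{ES}
The $U$-module $H^*_!$ contains the cuspidal cohomology, which lies in degree $n$ and is isomorphic to $\bigoplus_{\pi\in\Pi}(\pi_f^{U'})^{\oplus2^n}$. The quotient is a subquotient of $\bigoplus_\chi(\chi_f\circ\det)^{\oplus2^n}$, where $\chi$ runs over the Hecke characters with $\chi_v(x)=x^{-w/2}$ for all real $v$ and all $x>0$.
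\end{Theorem}

This expresses the fact that interior classes come from the discrete spectrum, which consists of cusp forms and characters of the determinant, each with multiplicity one. Each real place contributes a two-dimensional space of relative Lie algebra cohomology, or none.

\begin{prop}\label{spec}
We have $e(\tau)=(-2)^n\mu(\tau)+O(b(\tau))$.
\end{prop}

\begin{proof}
The multiplicity space of $\tau_f$ in the right regular representation of $U/U'$ is $\tau_f^\vee$ under left translation. Applying this to cochains gives
\begin{align*}
\Hom_U(\tau_f,H^i(Y,V^\vee))&=\bigoplus_jH^i(\Gamma_j,W_j),\\
\Hom_U(\tau_f,H^i(\partial Y,V^\vee))&=\bigoplus_j\bigoplus_{c\in\Gamma_j\backslash\mathbf{P}^1(K)}H^i(\Gamma_{j,c},W_j),
\end{align*}
where $\Gamma_{j,c}$ is the stabilizer of $c$. By Theorem~\ref{ES}, the cuspidal cohomology contributes $(-2)^n\mu(\tau)$ to $e(\tau)$. The rest of $H^*_!$ contributes $O(1)$, since at most $h^+$ of the characters $\chi$ have a given restriction to $\hat\OO^*$. The quotient by $H^*_!$ embeds in the cohomology of $\partial Y$. So it is enough to show, for each of the finitely many pairs $(j,c)$, that the total dimension of $H^*(\Gamma_{j,c},W_j)$ is $O(b(\tau))$.

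Write $c=\delta\infty$ with $\delta\in\SL(2,K)$, and let $\Lambda=\tilde\Gamma_j\cap\delta N(K)\delta^{-1}$. The ratio of the diagonal entries of $\delta^{-1}\gamma\delta$ embeds $\Gamma_{j,c}/\Lambda$ in the group of totally positive units, which is $\Z^{n-1}$. The Hochschild--Serre spectral sequence then gives
$$\dim H^*(\Gamma_{j,c},W_j)\leq2^{n-1}\dim H^*(\Lambda,W_j).$$
The abelian group $\Lambda$ acts unipotently on $V^\vee$, and by a sum of characters $\psi$ on $\tau_f^\vee$. If $\psi(\lambda)\neq1$ for some $\lambda$, then $\lambda-1$ is invertible on $\psi\otimes V^\vee$ and acts as zero on its cohomology, which must therefore vanish. Thus
$$\dim H^*(\Lambda,W_j)=\dim\tau_f^{\,g_j^{-1}\Lambda g_j}\cdot\dim H^*(\Lambda,V^\vee).$$

For the first factor, use the Iwasawa decomposition to write $\delta^{-1}g_j=\beta u$ with $\beta\in B(\A_f)$ and $u\in U$. Then $\delta^{-1}\Lambda\delta=N(K)\cap\beta N(\hat\OO)\beta^{-1}$ is a fractional ideal in $N(K)=K$, and is dense in $\beta N(\hat\OO)\beta^{-1}$. So $g_j^{-1}\Lambda g_j$ is dense in $u^{-1}N(\hat\OO)u$, and the first factor is at most $b(\tau)$ by Lemma~\ref{unip}.

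For the second, $\delta^{-1}\Lambda\delta$ is a lattice in $N(K\otimes\R)=\R^n$. By van Est's theorem~\cite{vE}, the cohomology of such a lattice in a unipotent representation of $\R^n$ is the cohomology of the Lie algebra $\R^n$. The latter is the tensor product of the cohomologies of the $n$ complexes $V_v^\vee\to V_v^\vee$ given by $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Each of these maps has one-dimensional kernel and cokernel, so the second factor is $2^n$.
\end{proof}

\subsection{Conclusion of the proof}
By the functional equation, $\zeta_K(-1)$ has sign $(-1)^n$. Propositions~\ref{geom} and~\ref{spec} therefore give, for every global type,
\begin{equation}\label{mu}
\mu(\tau)=2^{1-n}\abs{\zeta_K(-1)}\,h\dim(\tau_f\otimes V)+O(b(\tau)).
\end{equation}

Let $P$ be the set of places where $\tau$ is special, and write $\tau_v=\chi_v\otimes\St$ for $v\in P$. For $J\subseteq P$, form $\tau^J$ by replacing $\tau_v$ with $\chi_v$ at each $v\in J$. The central characters do not change, so $\tau^J$ is a global type, and $b(\tau^J)=b(\tau)$.

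By Theorem~\ref{henniart}(2), the indicator function of the condition $\tau(\pi_v)\cong\tau_v$ at a finite place $v\notin P$ is $\dim\Hom(\tau_v,\pi_v)$. At $v\in P$ it is $\dim\Hom(\tau_v,\pi_v)-\dim\Hom(\chi_v,\pi_v)$. Multiplying over $v$ and summing over $\pi\in\Pi$, we obtain
$$\#S(\tau)=\sum_{J\subseteq P}(-1)^{\#J}\mu(\tau^J).$$
Substitute~\eqref{mu} in each term. Since $d(\tau_v)=\dim\tau_v-1$ for $v\in P$, we have
$$\sum_{J\subseteq P}(-1)^{\#J}\dim(\tau_f^J\otimes V)=d(\tau),$$
which gives the main term. The total error is $O(2^{\#P}b(\tau))$, and $2^{\#P}b(\tau)=2^{\nu(\tau)}$. This proves Theorem~\ref{main}. \qed

\end{document}
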